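\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\title{Approximate $K$-Conjugacy of Cantor Minimal Systems\\ without Classification Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Matui proved that, for Cantor minimal systems, approximate
$K$-conjugacy is equivalent to isomorphism of the crossed products, to
isomorphism of the unital ordered $K^0$-groups, and to strong orbit
equivalence. A short proof is given of all six equivalent conditions in
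their theorem. It consists of one lemma on permuting the blocks of an orbit
segment, applied back and forth, and one explicit unitary. It does not use
the Giordano--Putnam--Skau theorem, Elliott's classification, or Bratteli
diagrams.
\end{abstract}

\section{Introduction}

Let $\alpha$ and $\beta$ be minimal homeomorphisms of the Cantor set $X$.
Giordano, Putnam and Skau (\cite[Theorem 2.1]{GPS}) showed that the unital
ordered group $K^0(X,\alpha)$ is a complete invariant both for strong orbit
equivalence and for the crossed product $C(X)\times_\alpha\Z$. Lin and Matui
(\cite{LM}) found a third relation with the same invariant. They call
$\alpha$ and $\beta$ approximately $K$-conjugate if each is a limit of
conjugates of the other, by maps which eventually act on $K$-theory in fixed
and mutually inverse ways. Their main result, \cite[Theorem 5.4]{LM}, gives
five characterizations of this relation. We reprove it in full as Theorem
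\ref{main}. Their results on weaker forms of approximate conjugacy are not
treated here.

The original proof lifts an isomorphism of $K^0$-groups to a homeomorphism
with the help of AF subalgebras. It then constructs the conjugating maps in a
Bratteli--Vershik model (\cite{HPS}), by a connectivity argument and a lemma
on merging cycles. Matui (\cite[Theorem 3.4]{M}) gave a dynamical proof of
part of the theorem, which quotes this construction. Both proofs invoke
\cite{GPS}, where the isomorphism of crossed products comes from Putnam's
structure theorem (\cite{P2}) and Elliott's classification of A$\mathbb T$-algebras
of real rank zero (\cite{E}). Classification is also used in the recent work
of Lin, Liu and Wei (\cite{LLW}) on circle extensions.

Here all of this is replaced by a single construction. Cohomologous functions
have equal sums between successive visits to a small clopen set. As a result,
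towers of $\beta$ can be reproduced by permuting blocks of finite orbit
segments of $\alpha$. Doing this alternately for the two systems brings them
to a common limit. Approximate conjugacy and strong orbit equivalence can be
read off at once. Each permutation can be almost undone by a unitary, so the
crossed product is unchanged in the limit. Beyond elementary $C^*$-algebra
theory, we quote only the simplicity of the crossed product and the
Pimsner--Voiculescu computation of its $K_0$-group.

The ingredients have precedents. Copying towers along an order homomorphism is
an idea of Glasner and Weiss (\cite{GW}), and Matui fills the towers of one
system with those of another in \cite[Theorem 3.1]{M}. Counting and permuting
levels is also the starting point of \cite[Lemma 4.7]{LM}. The back-and-forth
argument is a relative of Krieger's (\cite{K}), on which Robert (\cite{R})
based an elementary treatment of strong orbit equivalence, and of the
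intertwining of diagrams in \cite{GPS}. Perturbing two actions alternately
follows Evans and Kishimoto (\cite{EK}). The unitary comes from Berg's
technique, used for these algebras by Putnam (\cite{P1,P2}; compare
\cite{HO}), and the passage to the limit is a form of Elliott's intertwining
argument. Our contribution is to arrange the copying so that these ideas give
the whole theorem together. We know of no earlier proof which avoids
classification.

Section 2 fixes notation and proves the counting lemma. Section 3 shows that
small rearrangements preserve the crossed product in the limit. Section 4
contains the construction, and in Section 5 we deduce the theorem.

\section{Preliminaries}

Throughout, $X$ is the Cantor set with a fixed metric and a fixed point $y$,
and $\alpha,\beta$ are minimal homeomorphisms of $X$. In particular they have
no periodic points. The phrase \emph{for small $R$} means ``for every
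sufficiently small clopen neighborhood $R$ of $y$''. We write
$\alpha_n\to\alpha$ if $f\circ\alpha_n^{-1}\to f\circ\alpha^{-1}$ uniformly
for every $f\in C(X)$. For $f\in C(X,\Z)$ the two functions are then
eventually equal.

Put $B_\alpha=\{f-f\circ\alpha^{-1}:f\in C(X,\Z)\}$ and
$K^0(X,\alpha)=C(X,\Z)/B_\alpha$. The class of $f$ is written $[f]_\alpha$,
and $[U]_\alpha=[1_U]_\alpha$ for clopen $U$. The positive cone consists of
the classes of nonnegative functions, and the order unit is $[X]_\alpha$.

The topological full group $[[\alpha]]$ consists of the homeomorphisms
$\sigma$ for which the sets $U_k=\{x:\sigma(x)=\alpha^k(x)\}$, $k\in\Z$, are
clopen and cover $X$. For such $\sigma$ we have
$f\circ\sigma=\sum_k(f1_{\sigma(U_k)})\circ\alpha^k$, and hence
\begin{equation}\label{inv}
[f\circ\sigma]_\alpha=[f]_\alpha\qquad(f\in C(X,\Z)).
\end{equation}

Let $R$ be a clopen neighborhood of $y$. Cut every $\alpha$-orbit just after
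each of its visits to $R$. The resulting ordered segments are the
\emph{columns} of $(\alpha,R)$. They partition $X$, begin in $\alpha(R)$ and
end in $R$. By minimality and compactness their lengths are bounded.

\begin{Lem}\label{count}
Let $f,g\in C(X,\Z)$ and let $U$ be a nonempty clopen set.
\begin{enumerate}
\item If $[f]_\alpha=[g]_\alpha$, then for small $R$ the functions $f$ and
$g$ have the same sum over each column of $(\alpha,R)$. Conversely, equality
of these sums for one $R$ implies $[f]_\alpha=[g]_\alpha$.
\item For small $R$, every column of $(\alpha,R)$ meets $U$. In particular
$[U]_\alpha\ne0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $f-g=k-k\circ\alpha^{-1}$, each column sum of $f-g$ telescopes to a
difference of two values of $k$ on $R$. For small $R$, $k$ is constant on $R$.
Conversely, let $D_m$ be the clopen set of points lying $m$ steps before the
end of their column. Then $f$ has the same class as
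$f^R=\sum_m(f1_{D_m})\circ\alpha^{-m}$, which equals the column sum of $f$ at
the last point of each column and vanishes elsewhere.

(2) There is $N$ such that every orbit segment of length $N$ meets $U$. For
small $R$ the sets $R,\alpha(R),\dots,\alpha^N(R)$ are disjoint, so all
columns are longer than $N$. The last assertion follows from (1).
\end{proof}

Let $A_\alpha=C(X)\times_\alpha\Z$. It is the universal $C^*$-algebra
generated by $C(X)$ and a unitary $u_\alpha$ with
$u_\alpha fu_\alpha^*=f\circ\alpha^{-1}$. We use two standard facts.
\begin{itemize}
\item $A_\alpha$ is simple (\cite[Theorem VIII.3.9]{D}).
\item The inclusion of $C(X)$ induces a group isomorphism
$K^0(X,\alpha)\to K_0(A_\alpha)$ (\cite{PV}).
\end{itemize}
This is a unital order isomorphism (\cite{P1}); we recall why. Suppose that
$[f]_\alpha$ is the class of a nonzero projection. Every invariant probability
measure $\mu$ gives a trace on $A_\alpha$, faithful by simplicity, so
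$\mu(f)>0$. Then $f^R\ge0$ for small $R$. Otherwise the uniform measures on
longer and longer columns with negative sum would accumulate at an invariant
$\mu$ with $\mu(f)\le0$.

\begin{Def}\label{rearr}
Let $\Gamma_\alpha$ be the set of $\sigma\in[[\alpha]]$ such that, for some
clopen neighborhood $S$ of $y$, $\sigma$ maps each column of $(\alpha,S)$ onto
itself and fixes its first and last points. For $\sigma\in\Gamma_\alpha$ we
call $\alpha'=\sigma\alpha\sigma^{-1}$ a \emph{rearrangement} of $\alpha$.
\end{Def}

The condition persists when $S$ shrinks, so $\Gamma_\alpha$ is a group.
Conjugating by $\sigma$, which fixes $y$ and $\alpha(y)$, we get
\[
[[\alpha']]=[[\alpha]],\qquad \Gamma_{\alpha'}=\Gamma_\alpha,\qquad
\alpha'(y)=\alpha(y).
\]
Thus a rearrangement of $\alpha'$ is again one of $\alpha$. By (\ref{inv}) we
also have $B_{\alpha'}=B_\alpha$, so that $K^0(X,\alpha')=K^0(X,\alpha)$.

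\begin{Def}
A \emph{tower partition} (a pointed Kakutani--Rohlin partition) for $\alpha$
is a partition $\cP=\{P(i,k):1\le i\le r,\ 1\le k\le h_i\}$ of $X$ into
nonempty clopen sets such that
\[
\alpha(P(i,k))=P(i,k+1)\quad(k<h_i),\qquad \alpha(y)\in P(1,1),\qquad
y\in P(r,h_r).
\]
Its \emph{roof} is $R(\cP)=\bigcup_iP(i,h_i)$ and its \emph{base} is
$\alpha(R(\cP))=\bigcup_iP(i,1)$. A column of $(\alpha,R(\cP))$ beginning in
$P(i,1)$ is a \emph{$\cP$-block of type $i$}.

A tower partition $\cP'$ for $\alpha$ \emph{refines} $\cP$ if it is a finer
partition and $R(\cP')\subset R(\cP)$. A $\cP'$-block of type $j$ is then a
succession of $\cP$-blocks, whose types spell a word $W_j$ depending only on
$j$. The list $(W_1,\dots,W_s)$ is the \emph{pattern} of the refinement. The
positions of $\alpha(y)$ and $y$ show that $W_1$ begins with $1$ and $W_s$
ends with $r$.
\end{Def}

Every clopen neighborhood $R$ of $y$ is the roof of arbitrarily fine tower
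partitions. Indeed, sort the columns of $(\alpha,R)$ by their lengths and
their itineraries through a fine clopen partition. The column beginning at
$\alpha(y)$ differs from the one ending at $y$, because $y$ is not periodic.
So a fine enough partition gives them different types, which we number first
and last.

\section{Rearrangements and crossed products}

\begin{Lem}\label{berg}
Let $\cF\subset C(X,\Z)$ be finite and let $\ep>0$. The following holds for
small $R$. If $\alpha'$ is a rearrangement of $\alpha$ equal to $\alpha$ off
$R$, then there is an isomorphism $\phi:A_{\alpha'}\to A_\alpha$ with
\[
\phi(f)=f\quad(f\in\cF)\qquad\text{and}\qquad
\|\phi(u_{\alpha'})-u_\alpha\|<\ep.
\]
\end{Lem}

\begin{proof}
Fix $N>\pi/\ep$. Let $R$ be so small that the sets $Y_k=\alpha^{k+1}(R)$,
$0\le k\le N$, are disjoint and every $f\in\cF$ is constant on each of them.

Write $u=u_\alpha$. With $U_k$ as in Section 2, the formula
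$v_\sigma=\sum_ku^k1_{U_k}$ defines a homomorphism from $[[\alpha]]$ to the
unitary group of $A_\alpha$, and $v_\sigma fv_\sigma^*=f\circ\sigma^{-1}$.
Since $\alpha\in[[\alpha']]$, the algebra $A_\alpha$ is generated by $C(X)$
and $v_{\alpha'}$. As $A_{\alpha'}$ is simple, we may identify it with
$A_\alpha$ so that $C(X)$ is fixed and $u_{\alpha'}=v_{\alpha'}$.

The map $c=\alpha'\alpha^{-1}$ is the identity off $Y_0$. If $S$ is as in
Definition \ref{rearr}, then $c$ fixes the first point of each column of
$(\alpha,S)$ and permutes its other points. So $c$ has finite order, and
$v_c=e^{iH}$ for a self-adjoint $H\in1_{Y_0}A_\alpha1_{Y_0}$ with
$\|H\|\le\pi$. The elements $H_k=u^kHu^{-k}$, $0\le k\le N$, lie in the
corners $1_{Y_k}A_\alpha1_{Y_k}$. Hence they are mutually orthogonal and
commute with $\cF$. Put
\[
z=\exp\Bigl(i\sum_{k=0}^{N-1}\bigl(1-\tfrac kN\bigr)H_k\Bigr),
\qquad\text{so that}\qquad
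zuz^*=\exp\Bigl(iH-\frac iN\sum_{k=1}^NH_k\Bigr)u.
\]
Since $u_{\alpha'}=e^{iH}u$, we get $\|zuz^*-u_{\alpha'}\|\le\pi/N$. Take
$\phi(a)=z^*az$.
\end{proof}

\begin{Prop}\label{limit}
Let $\alpha_1,R_1,\alpha_2,R_2,\dots$ be chosen in this order, where
$\alpha_1$ is minimal and $\alpha_{n+1}$ is any rearrangement of $\alpha_n$
equal to $\alpha_n$ off $R_n$. Suppose that each clopen neighborhood $R_n$ of
$y$ is small enough in terms of the preceding choices. If $\alpha_n$ converges
to a minimal homeomorphism $\omega$, then $A_\omega\cong A_{\alpha_1}$.
\end{Prop}

\begin{proof}
Put $A=A_{\alpha_1}$. The pairs $(\lambda,v)$, with $\lambda:C(X)\to A$ a
unital $*$-homomorphism and $v\in A$ a unitary, form a completely metrizable
space under pointwise norm convergence. Let $Z$ be the set of pairs for which
$\lambda(C(X))$ and $v$ generate $A$. For $a\in A$ and $m\ge1$, the condition
that some $*$-polynomial in $\lambda(C(X))$ and $v$ be at distance less than
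$1/m$ from $a$ is open. As $A$ is separable, $Z$ is a $G_\delta$ set, and so
it has a compatible complete metric $d$.

We construct isomorphisms $\Phi_n:A_{\alpha_n}\to A$, starting from the
identity. Each gives a point
$\zeta_n=(\Phi_n|_{C(X)},\Phi_n(u_{\alpha_n}))$ of $Z$. Suppose that $\Phi_n$
is given. Since $C(X,\Z)$ spans a dense subspace of $C(X)$, there are a finite
set $\cF\subset C(X,\Z)$ and $\ep>0$ such that every $(\lambda,v)\in Z$ with
$\lambda|_\cF=\Phi_n|_\cF$ and $\|v-\Phi_n(u_{\alpha_n})\|<\ep$ is within
$2^{-n}$ of $\zeta_n$. Our requirement on $R_n$ is that Lemma \ref{berg} hold
for $\alpha_n$, $\cF$ and $\ep$. With $\phi$ from that lemma, put
$\Phi_{n+1}=\Phi_n\circ\phi$. Then $d(\zeta_n,\zeta_{n+1})\le2^{-n}$.

So $\zeta_n$ converges to some $(\lambda,v)\in Z$, and
\[
v\lambda(f)v^*=\lim_n\Phi_n(f\circ\alpha_n^{-1})=\lambda(f\circ\omega^{-1})
\qquad(f\in C(X)).
\]
The resulting homomorphism $A_\omega\to A$ is surjective because
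$(\lambda,v)\in Z$, and injective because $A_\omega$ is simple.
\end{proof}

\section{Copying towers}

In this section $\theta:K^0(X,\beta)\to K^0(X,\alpha)$ is a unital order
isomorphism. We say that tower partitions $\cP$ for $\alpha$ and $\cQ$ for
$\beta$ \emph{match} if they have the same list of heights $(h_1,\dots,h_r)$
and $\theta[Q(i,1)]_\beta=[P(i,1)]_\alpha$ for all $i$.

\begin{Lem}\label{copy}
Suppose that $\cP$ and $\cQ$ match and that $\cQ'$ refines $\cQ$ with pattern
$(W_1,\dots,W_s)$. Then there are a rearrangement $\alpha'$ of $\alpha$, equal
to $\alpha$ off $R(\cP)$, and a tower partition $\cP'$ for $\alpha'$ which
matches $\cQ'$ and refines $\cP$ with the same pattern.
\end{Lem}

\begin{proof}
Choose $f_j\ge0$ in $C(X,\Z)$ with $[f_j]_\alpha=\theta[Q'(j,1)]_\beta$. By
Lemma \ref{count}(2), $f_j\ne0$. Let $n_{ij}$ be the number of occurrences of
$i$ in $W_j$. Applying $\theta$ to
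$[Q(i,1)]_\beta=\sum_jn_{ij}[Q'(j,1)]_\beta$ gives
\[
[P(i,1)]_\alpha=\sum_jn_{ij}[f_j]_\alpha .
\]
Take a clopen neighborhood $S$ of $y$ with $S\subset P(r,h_r)$ and
$\alpha(S)\subset P(1,1)$. Each column $C$ of $(\alpha,S)$ is a succession of
$\cP$-blocks, the first of type $1$ and the last of type $r$. Put
$a_j=\sum_{x\in C}f_j(x)$. By Lemma \ref{count}, if $S$ is small then, for
every $C$, all $a_j$ are positive and $C$ has exactly $\sum_jn_{ij}a_j$ blocks
of type $i$. Therefore the blocks of $C$ can be permuted so that their types
spell
\begin{equation}\label{word}
W_1^{a_1}W_2^{a_2}\cdots W_s^{a_s}.
\end{equation}
This word also begins with $1$ and ends with $r$, so we can leave the first
and last blocks in place. The original word and the numbers $a_j$ are locally
constant functions of the first point of $C$. We use the same permutation
whenever these data agree.

Let $\sigma$ send the $k$-th point of each column in the old order to its
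$k$-th point in the new order. Then $\sigma\in\Gamma_\alpha$, and
$\alpha'=\sigma\alpha\sigma^{-1}$ runs through each column in the new order.
No block has been broken, so $\alpha'=\alpha$ off $R(\cP)$. In particular
$\cP$ is a tower partition for $\alpha'$.

The factorization (\ref{word}) cuts each reordered column into $a_1$ pieces
labeled $1$, then $a_2$ pieces labeled $2$, and so on. Let $P'(j,k)$ be the
set of $k$-th points of all pieces labeled $j$. These sets are clopen and
nonempty. The point $\alpha(y)$ begins a piece labeled $1$, and $y$ ends a
piece labeled $s$. So we obtain a tower partition $\cP'$ for $\alpha'$ which
refines $\cP$ with the required pattern. Finally, $1_{P'(j,1)}$ and $f_j$ have
the same sum $a_j$ over each column $C$. Hence
$[P'(j,1)]_\alpha=[f_j]_\alpha$ by Lemma \ref{count}(1).
\end{proof}

\begin{thm}\label{constr}
If $K^0(X,\alpha)$ and $K^0(X,\beta)$ are isomorphic as unital ordered groups,
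then $A_\alpha\cong A_\beta$. Moreover, after $\beta$ is replaced by a
suitable conjugate $F\beta F^{-1}$, we have $\alpha(y)=\beta(y)$, and outside
any given neighborhood of $y$ each of $\alpha$, $\beta$ agrees with some
rearrangement of the other.
\end{thm}

\begin{proof}
We construct rearrangements $\alpha_n$ of $\alpha$ and $\beta_n$ of $\beta$,
with matching tower partitions $\cP_n$ and $\cQ_n$. Start from
$\alpha_0=\alpha$, $\beta_0=\beta$ and $\cP_0=\cQ_0=\{X\}$.

For odd $n$, put $\alpha_n=\alpha_{n-1}$ and write
$\alpha_n=\rho_n\alpha\rho_n^{-1}$ with
$\rho_n\in\Gamma_\alpha=\Gamma_{\alpha_n}$. Choose a refinement $\cP_n$ of
$\cP_{n-1}$, so fine and with so small a roof that:
\begin{itemize}
\item[(a)] its roof, its base and its members have diameter less than $1/n$,
and each $\cP_n$-block is $1/n$-dense in $X$;
\item[(b)] $\rho_n$ maps each $\cP_n$-block onto itself and fixes its first
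and last points;
\item[(c)] its roof is as small as Proposition \ref{limit} requires for the
sequence $\alpha_1,\alpha_3,\dots,\alpha_n$.
\end{itemize}
Lemma \ref{copy}, applied with $\theta^{-1}$, then gives $\beta_n$ and
$\cQ_n$. For even $n$, do the same with the two systems interchanged.

The two sequences of partitions have the same patterns, and hence the same
inclusions among their members. Both generate the topology. So there is a
homeomorphism $F$ with $F(Q_n(i,k))=P_n(i,k)$ for all $n,i,k$. Intersecting
the roofs gives $F(y)=y$, and intersecting the bases gives
$F(\beta(y))=\alpha(y)$. Conjugating $\beta$ and all $\beta_n$ by $F$, we may
assume that $\alpha(y)=\beta(y)$ and $\cQ_n=\cP_n$. Put $R_n=R(\cP_n)$. Then
\begin{equation}\label{agree}
\alpha_m=\alpha_n=\beta_n=\beta_m\quad\text{off }R_n\qquad(m\ge n).
\end{equation}
The outer equalities hold by construction. For the middle one, if
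$x\notin R_n$, then $\alpha_n(x)=\alpha_m(x)$ and $\beta_n(x)=\beta_m(x)$ lie
in the same member of $\cP_m$ for every $m\ge n$.

Let $n$ be odd. By (\ref{agree}), $(\alpha_n,R_n)$ and $(\beta_n,R_n)$ have
the same ordered columns. So (b) gives
$\rho_n\in\Gamma_{\beta_n}=\Gamma_\beta$ and $\rho_n(R_n)=R_n$. Thus
$\rho_n^{-1}\beta_n\rho_n$ is a rearrangement of $\beta$ which agrees with
$\rho_n^{-1}\alpha_n\rho_n=\alpha$ off $R_n$. Even $n$ give the symmetric
statement, and the sets $R_n$ shrink to $y$.

Finally, by (\ref{agree}) and (a), the sequences $\alpha_n$ and
$\alpha_n^{-1}$ are uniformly Cauchy. So $\alpha_n$ converges to a
homeomorphism $\omega$, and $\beta_n\to\omega$ as well. Every $\omega$-orbit
contains a $\cP_n$-block for each $n$, so $\omega$ is minimal by (a). By (c)
and its counterpart for even $n$, Proposition \ref{limit} applies to
$\alpha_1,\alpha_3,\dots$ and to $\beta_2,\beta_4,\dots$. Since
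$\alpha_1=\alpha$ and $\beta_2$ is conjugate to $\beta$, we conclude that
$A_\alpha\cong A_\omega\cong A_\beta$.
\end{proof}

\section{Approximate $K$-conjugacy}

\begin{Def}[{\cite[Definition 5.3]{LM}}]\label{DK}
The homeomorphisms $\alpha$ and $\beta$ are \emph{approximately
$K$-conjugate} if there are homeomorphisms $\sigma_n,\gamma_n$ of $X$ such
that $\sigma_n\alpha\sigma_n^{-1}\to\beta$,
$\gamma_n\beta\gamma_n^{-1}\to\alpha$, and each $g\in C(X,\Z)$ admits $N$ with
\begin{align*}
[g\circ\sigma_n]_\alpha&=[g\circ\sigma_{n+1}]_\alpha,&
[g\circ\gamma_n]_\beta&=[g\circ\gamma_{n+1}]_\beta,\\
[g\circ\gamma_n\circ\sigma_m]_\alpha&=[g]_\alpha,&
[g\circ\sigma_n\circ\gamma_m]_\beta&=[g]_\beta
\end{align*}
whenever $m\ge n\ge N$.
\end{Def}

They are \emph{strongly orbit equivalent} if, after $\beta$ is replaced by a
conjugate, $\beta(x)=\alpha^{k(x)}(x)$ and $\alpha(x)=\beta^{l(x)}(x)$ for
functions $k,l:X\to\Z$ with at most one point of discontinuity each.

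An \emph{asymptotic morphism} is a sequence of contractive completely positive
maps $\phi_n$ with $\|\phi_n(ab)-\phi_n(a)\phi_n(b)\|\to0$ for all $a,b$. If
$p$ is a projection in a matrix algebra over the domain, then $\phi_n(p)$ is
close to a projection for large $n$. Its class is denoted by $[\phi_n]([p])$,
and the notation is extended to differences of classes.

\begin{thm}[Lin--Matui]\label{main}
For minimal homeomorphisms $\alpha$ and $\beta$ of the Cantor set $X$, the
following conditions are equivalent.
\begin{enumerate}
\item $\alpha$ and $\beta$ are approximately $K$-conjugate.
\item $A_\alpha\cong A_\beta$.
\item $K^0(X,\alpha)$ and $K^0(X,\beta)$ are isomorphic as unital ordered
groups.
\item For some homeomorphism $F$ of $X$ and some $\sigma_n\in[[\alpha]]$,
$\gamma_n\in[[\beta]]$,
\[
F^{-1}\sigma_n\alpha\sigma_n^{-1}F\to\beta\qquad\text{and}\qquad
F\gamma_n\beta\gamma_n^{-1}F^{-1}\to\alpha.
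\]
\item $\alpha$ and $\beta$ are strongly orbit equivalent.
\item There are asymptotic morphisms $\phi_n:A_\alpha\to A_\beta$ and
$\psi_n:A_\beta\to A_\alpha$ and a unital order isomorphism
$\kappa:K_0(A_\alpha)\to K_0(A_\beta)$ such that, on any given finite subsets
of these groups, $[\phi_n]=\kappa$ and $[\psi_n]=\kappa^{-1}$ for large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(3) $\Rightarrow$ (2), (4), (5): Theorem \ref{constr} gives (2). Replace
$\beta$ by $F\beta F^{-1}$ as in that theorem. If a rearrangement $\alpha'$ of
$\alpha$ agrees with $\beta$ off $R$, then the uniform distance between
$(\alpha')^{-1}$ and $\beta^{-1}$ is at most the diameter of $R$. This and the
symmetric statement give (4). Since $\alpha'\in[[\alpha]]$, the map $\beta$ is
a fixed power of $\alpha$ near each point other than $y$, while
$\beta(y)=\alpha(y)$. This and the symmetric statement give (5).

(2) $\Rightarrow$ (6): Take the constant sequences given by an isomorphism and
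its inverse.

(6) $\Rightarrow$ (3): Use $\kappa$ and the identification of $K_0$ with
$K^0$.

(5) $\Rightarrow$ (3): We may assume that $\beta(x)=\alpha^{k(x)}(x)$ and
$\alpha(x)=\beta^{l(x)}(x)$ as above. A clopen set $U$ containing no
discontinuity of $k$ splits into finitely many clopen sets on which $\beta$ is
a power of $\alpha$. So $[\beta(U)]_\alpha=[U]_\alpha$. Taking complements, we
see that this holds for every clopen $U$. Thus $B_\beta\subset B_\alpha$, and
by symmetry $B_\beta=B_\alpha$.

(4) $\Rightarrow$ (1): Put $\beta'=F\beta F^{-1}$. For $f\in C(X,\Z)$ and
large $n$ we have
$f\circ(\beta')^{-1}=f\circ\sigma_n\alpha^{-1}\sigma_n^{-1}$. So
$B_{\beta'}\subset B_\alpha$ by (\ref{inv}), and by symmetry
$B_{\beta'}=B_\alpha$. Hence $\theta[g]_\beta=[g\circ F^{-1}]_\alpha$ defines
an isomorphism. By (\ref{inv}) again,
\[
[g\circ F^{-1}\sigma_n]_\alpha=\theta[g]_\beta\qquad\text{and}\qquad
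[g\circ F\gamma_n]_\beta=\theta^{-1}[g]_\alpha
\]
for all $g$ and all $n$. So the maps $F^{-1}\sigma_n$ and $F\gamma_n$ satisfy
Definition \ref{DK}.

(1) $\Rightarrow$ (3): Sending $g$ to the eventual value of
$[g\circ\sigma_n]_\alpha$ defines a unital positive homomorphism
$C(X,\Z)\to K^0(X,\alpha)$. It vanishes on $B_\beta$, because
$g\circ\beta^{-1}\circ\sigma_n=g\circ\sigma_n\circ\alpha^{-1}$ for large $n$.
So it induces a map $K^0(X,\beta)\to K^0(X,\alpha)$. In the same way the
$\gamma_n$ induce a unital positive homomorphism in the other direction. The
last two identities of Definition \ref{DK}, with first $n$ and then $m$ taken
large, say that these maps are inverse to each other.
\end{proof}

\begin{Remark}
If the equivalence of (2), (3) and (5) is quoted from \cite{GPS}, as it is in
\cite{LM}, then Sections 3 and 4 can be omitted altogether. Only
(5) $\Rightarrow$ (4) remains, and it follows from Lemma \ref{count}(1).

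As shown above, we may assume that $B_\alpha=B_\beta$. Let $\cQ$ be a tower
partition for $\beta$ whose members and roof have diameter less than $\ep$.
The class $[Q(i,k)]_\alpha$ does not depend on $k$. So, for small $S$, the
number of points of $Q(i,k)$ in a given column of $(\alpha,S)$ does not depend
on $k$. Reorder each column, in a locally constant way, into complete runs
through $Q(i,1),\dots,Q(i,h_i)$ for the various $i$. This gives
$\sigma\in[[\alpha]]$ such that $\sigma\alpha\sigma^{-1}$ maps $Q(i,k)$ onto
$Q(i,k+1)$ for $k<h_i$, and hence the roof onto the base. Its inverse is
therefore uniformly within $\ep$ of $\beta^{-1}$, and (4) follows by symmetry.

Because the roof is treated as one set, the runs may follow each other in any
order. This is why the connectivity and cycle-merging arguments of
\cite[Lemmas 4.6 and 4.7]{LM} are not needed.
\end{Remark}

\end{document}
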